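\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\sD}{\mathscr D}
\newcommand{\sK}{\mathscr K}
\newcommand{\sW}{\mathscr W}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{An indefinite Laplacian with partly critical contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when the operator $-\Div a\nabla$, whose coefficient changes sign across a smooth interface, is essentially selfadjoint on a planar domain. For arbitrary smooth matrix coefficients the deficiency indices are given by an explicit count of points at which the contrast is critical. They depend not only on the contrast but also on conormal derivatives of the coefficients. In higher dimensions the problem is solved for generic scalar coefficients.
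\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\dR^d$, $d\geq2$, be a bounded smooth domain and let $\Omega_-$ be a nonempty smooth open set with $\overline{\Omega_-}\subset\Omega$. Put $\Omega_+=\Omega\setminus\overline{\Omega_-}$ and $\Sigma=\partial\Omega_-$, and let $\bn$ be the unit normal on $\Sigma$ which points into $\Omega_+$. Given real symmetric positive definite matrices $a_\pm$ with entries in $C^\infty(\overline{\Omega_\pm})$, we are concerned with the expression
\begin{equation}\label{expr}
 \cA f=-\Div(a\nabla f),\qquad a=\begin{cases} a_+ &\text{in }\Omega_+,\\ -a_- &\text{in }\Omega_-.\end{cases}
\end{equation}
Writing $f_\pm=f|_{\Omega_\pm}$, one obtains a symmetric operator in $L^2(\Omega)$ by setting
\begin{equation}\label{opT}
\begin{split}
 Tf&=\begin{pmatrix}-\Div(a_+\nabla f_+)\\ \Div(a_-\nabla f_-)\end{pmatrix},\\
 \dom T&=\left\{f:\ \begin{matrix} f_\pm\in H^2(\Omega_\pm),\ f_+|_{\partial\Omega}=0,\ f_+|_\Sigma=f_-|_\Sigma,\\
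 \bn\cdot(a_+\nabla f_++a_-\nabla f_-)|_\Sigma=0\end{matrix}\right\}.
\end{split}
\end{equation}
The question is whether $T$ determines a unique selfadjoint operator and, if not, how many conditions are missing.

In the plane the answer is governed by two functions on $\Sigma$,
\begin{equation}\label{kq}
 \kappa=\sigma_+-\sigma_-,\qquad q=\tfrac12\,\bn\cdot\bigl(a_+\nabla\log\sigma_++a_-\nabla\log\sigma_-\bigr),\qquad \sigma_\pm=\sqrt{\det a_\pm}.
\end{equation}
For scalar coefficients these are $\kappa=a_+-a_-$ and $q=\frac12\partial_\bn(a_++a_-)$. The contrast $-\sigma_-/\sigma_+$ takes the critical value $-1$ on the set $Z=\{\kappa=0\}$. With a prime denoting the derivative in arclength, we split $Z$ into
\begin{equation}\label{zs}
 Z_1=\{\kappa=0,\ \kappa'\neq0\},\quad Z_2=\{\kappa=\kappa'=0,\ q\neq0\},\quad Z_3=\{\kappa=\kappa'=q=0\}.
\end{equation}
For $\alpha\in Z_2$ let $\nu(\alpha)\in\{0,1,2\}$ be the number of sides of $\alpha$ on which $\kappa q<0$ throughout some open arc ending at $\alpha$. We prove that both deficiency indices of $T$ are equal to
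\begin{equation}\label{N}
 N=\#Z_1+\sum_{\alpha\in Z_2}\nu(\alpha)\in\{0,1,2,\dots,\infty\}.
\end{equation}
Nothing is assumed about the order of the zeros of $\kappa$ or the size of $Z$.

Hence selfadjointness can fail although the interface and both coefficients are smooth, and it does fail as soon as the contrast crosses $-1$ transversally. If the contrast only touches $-1$, then the values of $a_\pm$ on $\Sigma$ do not suffice to decide the matter. The set $Z_3$ plays a different role: for finite $N$ the selfadjoint extensions have essential spectrum precisely when $Z_3\neq\emptyset$. It also follows that the finite energy realization
\begin{equation}\label{opA}
 Af=\cA f,\qquad \dom A=\bigl\{f\in H^1_0(\Omega):\cA f\in L^2(\Omega)\bigr\},
\end{equation}
is selfadjoint if and only if $N=0$ and $Z_3=\emptyset$.

In dimension $d\geq3$ our result is less complete. For scalar coefficients we show that a single transversal zero of $a_+-a_-$ on $\Sigma$ makes the deficiency indices infinite. This settles the generic case, but degenerate zeros and matrix coefficients are left open.

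The selfadjoint realizations of \eqref{expr} have been studied mainly for constant contrast. For a smooth interface and a contrast different from $-1$ the operator $A$ is selfadjoint with compact resolvent, while corners may produce nonzero deficiency indices; see \cite{BDR99,CS85} and the survey \cite{P19}. The constant contrast $-1$ was treated on a rectangle in \cite{BK18}, for smooth interfaces in \cite{CPP19}, and in curved geometries in \cite{F24}; see also \cite{O95,V16} for the associated loss of regularity. In our notation the smooth planar cases among these are $Z=\emptyset$ and $Z_3=\Sigma$. For variable coefficients, sufficient conditions for well-posedness were given in \cite{BCC12} and \cite{N16}. The latter paper allows a critical contrast when, after a reflection, one coefficient dominates the other at a suitable rate near the interface, and the sufficiency of our condition for the selfadjointness of $A$ is close to that result. We know of no earlier necessary and sufficient condition for essential selfadjointness with variable contrast.

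Expressions of the form \eqref{expr} describe the contact between a dielectric and a metal or a metamaterial. If one of the media is graded, the frequency at which the contrast is critical varies along the interface. A critical set with $\emptyset\neq Z\neq\Sigma$ then occurs for a whole interval of frequencies.

The proof starts from the decomposition of the maximal domain and the regularized Green's identity, which go back to \cite{G68} and were applied to indefinite Laplacians in \cite{BK18}. As in \cite{CPP19}, this reduces the problem to the difference of two Dirichlet-to-Neumann maps. In the plane we arrive at the compression of a degenerate Sturm--Liouville operator on the circle to positive frequencies. For the uncompressed operator, with zeros of finite order, essential selfadjointness was related to classical completeness in \cite{CL22}; see also \cite{T20}. We need the exact defect of the compression, for arbitrary zero sets. A related mechanism for Robin Laplacians with a singular coefficient appears in \cite{MR09,NP18}.

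Section~\ref{s2} contains the reduction to the interface, and the Sturm--Liouville operator is analysed in Section~\ref{s3}. In Section~\ref{s4} we prove the formula for the deficiency indices and the spectral statements. Higher dimensions are the subject of Section~\ref{s5}.

\section{The adjoint of $T$ and an operator on the interface}\label{s2}

We use standard trace and regularity theorems for elliptic problems on smooth domains; cf.~\cite{LM72}. Inner products $(\cdot,\cdot)$ in $L^2$ are linear in the first entry, and $\langle\cdot,\cdot\rangle$ denotes their extension to pairs of dual Sobolev spaces on $\Sigma$. The \emph{radical} of a skew-Hermitian form is the subspace of vectors which are orthogonal to all vectors, and the \emph{rank} of the form is the codimension of its radical.

Let $A_D$ be the orthogonal sum of the Dirichlet realizations of $\cA$ in $\Omega_+$ and $\Omega_-$. It is selfadjoint and boundedly invertible, and its domain consists of the functions with $f_\pm\in H^2(\Omega_\pm)\cap H^1_0(\Omega_\pm)$. The operator
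\begin{equation*}
 \Gamma f=\bn\cdot(a_+\nabla f_++a_-\nabla f_-)|_\Sigma
\end{equation*}
maps $\dom A_D$ onto $H^{1/2}(\Sigma)$. Therefore
\begin{equation*}
 P=(\Gamma A_D^{-1})^*:H^{-1/2}(\Sigma)\to L^2(\Omega)
\end{equation*}
is bounded and bounded from below, and
\begin{equation}\label{poisson}
 (A_Df_D,P\varphi)=\langle\Gamma f_D,\varphi\rangle,\qquad f_D\in\dom A_D,\quad \varphi\in H^{-1/2}(\Sigma).
\end{equation}
For $\varphi\in H^{1/2}(\Sigma)$, Green's formula identifies $P\varphi$ with the unique function in $H^1_0(\Omega)$ which has the trace $\varphi$ on $\Sigma$ and is annihilated by $\cA$ in $\Omega_+\cup\Omega_-$. It is piecewise $H^2$ if $\varphi\in H^{3/2}(\Sigma)$. By continuity $\cA P\varphi=0$ in $\Omega_+\cup\Omega_-$ for all $\varphi\in H^{-1/2}(\Sigma)$. Hence the sum $\dom A_D+\ran P$ is direct.

Let $\Lambda_\pm\varphi=\mp\,\bn\cdot a_\pm\nabla(P\varphi)_\pm$ be the Dirichlet-to-Neumann maps of $\Omega_\pm$ and put
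\begin{equation*}
 M=\Lambda_+-\Lambda_-,\qquad \sD=\bigl\{\varphi\in H^{-1/2}(\Sigma):M\varphi\in H^{1/2}(\Sigma)\bigr\}.
\end{equation*}
The maps $\Lambda_\pm$ are classical pseudodifferential operators of order one; cf.~\cite{LU89}. They are formally symmetric and commute with complex conjugation. We equip $\sD$ with the norm $\|\varphi\|_{H^{-1/2}}+\|M\varphi\|_{H^{1/2}}$ and with the form
\begin{equation*}
 [\varphi,\psi]_M=\langle M\varphi,\psi\rangle-\langle\varphi,M\psi\rangle .
\end{equation*}
Its radical contains $H^{3/2}(\Sigma)$. Since $M\varphi=-\Gamma P\varphi$ for $\varphi\in H^{3/2}(\Sigma)$, we have
\begin{equation}\label{domT}
 \dom T=\bigl\{f_D+P\varphi: f_D\in\dom A_D,\ \varphi\in H^{3/2}(\Sigma),\ \Gamma f_D=M\varphi\bigr\}.
\end{equation}
The next proposition is a variable coefficient form of the reduction in \cite{CPP19}.

\begin{proposition}\label{adjoint}
The adjoint of $T$ acts by $T^*(f_D+P\varphi)=A_Df_D$ on
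\begin{equation}\label{domTs}
 \dom T^*=\bigl\{f_D+P\varphi: f_D\in\dom A_D,\ \varphi\in\sD,\ \Gamma f_D=M\varphi\bigr\}.
\end{equation}
For $f=f_D+P\varphi$ and $g=g_D+P\psi$ in $\dom T^*$ one has
\begin{equation}\label{green}
 (T^*f,g)-(f,T^*g)=[\varphi,\psi]_M .
\end{equation}
\end{proposition}

\begin{proof}
For all $f_D,g_D\in\dom A_D$ and $\varphi,\psi\in H^{-1/2}(\Sigma)$, \eqref{poisson} gives
\begin{equation}\label{green0}
 (A_Df_D,g_D+P\psi)-(f_D+P\varphi,A_Dg_D)=\langle\Gamma f_D,\psi\rangle-\langle\varphi,\Gamma g_D\rangle .
\end{equation}
Together with \eqref{domT} this shows that the right hand side of \eqref{domTs} is contained in $\dom T^*$, with the stated action.

Conversely, let $g\in\dom T^*$ and set $g_D=A_D^{-1}T^*g$. Every $f\in\dom A_D$ with $\Gamma f=0$ lies in $\dom T$, so that $(A_Df,g-g_D)=0$. Thus $g-g_D$ is orthogonal to $\ker P^*$. As $\ran P$ is closed, $g=g_D+P\psi$ for some $\psi\in H^{-1/2}(\Sigma)$. Every $\varphi\in H^{3/2}(\Sigma)$ occurs in \eqref{domT} because $\Gamma$ is onto, and \eqref{green0} yields $\langle M\varphi,\psi\rangle=\langle\varphi,\Gamma g_D\rangle$ for all such $\varphi$. Hence $M\psi=\Gamma g_D\in H^{1/2}(\Sigma)$. This proves \eqref{domTs}, and \eqref{green} follows from \eqref{green0}.
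\end{proof}

\begin{lemma}\label{reduce}
The following assertions hold.
\begin{itemize}
\item[{\rm (i)}] The deficiency indices of $T$ coincide, and their sum is the rank of $[\cdot,\cdot]_M$. A function $f_D+P\varphi\in\dom T^*$ lies in $\dom\overline T$ if and only if $\varphi$ is in the radical of $[\cdot,\cdot]_M$.
\item[{\rm (ii)}] The space $\dom T^*$, with the graph norm, is compactly embedded in $L^2(\Omega)$ if and only if $\sD$ is compactly embedded in $H^{-1/2}(\Sigma)$.
\item[{\rm (iii)}] The operator $A$ in \eqref{opA} is the restriction of $T^*$ to the functions $f_D+P\varphi$ with $\varphi\in H^{1/2}(\Sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\dom T^*$ the graph norm is equivalent to $\|A_Df_D\|+\|\varphi\|_{H^{-1/2}}$. The map $f\mapsto\varphi$ from $\dom T^*$ to $\sD$ is bounded, and it has a bounded right inverse because $\Gamma$ has one.

(i) The indices coincide since $T$ commutes with conjugation. The radical of the form on the left of \eqref{green} is $\dom\overline T$, and by von Neumann's formula its codimension is the sum of the indices.

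(ii) This holds because $A_D^{-1}$ is compact and $P$ is an isomorphism onto its range.

(iii) The operator $A$ is a symmetric extension of $T$, so $A\subset T^*$. If $f_D+P\varphi\in\dom A$, then $P\varphi\in H^1_0(\Omega)$. Its trace $\psi\in H^{1/2}(\Sigma)$ satisfies $P\psi=P\varphi$, whence $\varphi=\psi$. Conversely, let $f=f_D+P\varphi\in\dom T^*$ with $\varphi\in H^{1/2}(\Sigma)$. Then $f\in H_0^1(\Omega)$, and for $g\in C_0^\infty(\Omega)$
\begin{equation*}
 (a\nabla f,\nabla g)=(A_Df_D,g)-\langle\Gamma f_D-M\varphi,g|_\Sigma\rangle=(T^*f,g).
\end{equation*}
Thus $f\in\dom A$.
\end{proof}

Where the principal symbol of $M$ vanishes, the next term will be decisive.

\begin{lemma}\label{symbol}
Let $d=2$ and let $s$ be the arclength on a component of $\Sigma$. With $\kappa$ and $q$ as in \eqref{kq}, the left symbol of $M$ is
\begin{equation*}
 \kappa(s)|\xi|+q(s)-\tfrac i2\kappa'(s)\sgn\xi
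\end{equation*}
modulo symbols of order $-1$.
\end{lemma}

\begin{proof}
We compute the symbol of $\Lambda_\pm$ and omit the index $\pm$. In a collar of $\Sigma$ in $\Omega_\pm$ let $t$ be the distance to $\Sigma$, and extend $s$ so that it is constant along the integral curves of $a_\pm\nabla t$. In the coordinates $(s,t)$ the equation $\cA u=0$ reads
\begin{equation*}
 \partial_s(\beta\,\partial_su)+\partial_t(\gamma\,\partial_tu)=0,\qquad \beta,\gamma>0 .
\end{equation*}
Here $\beta\gamma=\sigma^2$, since in two dimensions a change of variables preserves the determinant of the coefficient. On $\Sigma$ we have $\gamma\partial_t=\pm\,\bn\cdot a_\pm\nabla$.

The Dirichlet-to-Neumann maps $\Lambda(t):u\mapsto-\gamma\partial_tu$ of the level curves of $t$ form a smooth family of classical pseudodifferential operators; cf.~\cite{LU89}. Differentiation in $t$ gives the Riccati equation
\begin{equation*}
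 \Lambda\gamma^{-1}\Lambda-\partial_t\Lambda=D\beta D,\qquad D=-i\partial_s .
\end{equation*}
Write the symbol of $\Lambda$ as $\lambda_1+\lambda_0+\cdots$, where $\lambda_1>0$. The terms of degree two give $\lambda_1=\sigma|\xi|$, and those of degree one give
\begin{equation*}
 \frac{2\sigma|\xi|}{\gamma}\lambda_0-i\sigma\xi\,\partial_s\Bigl(\frac\sigma\gamma\Bigr)-|\xi|\partial_t\sigma=-i\xi\,\partial_s\Bigl(\frac{\sigma^2}{\gamma}\Bigr).
\end{equation*}
Hence $\lambda_0=\frac12\gamma\,\partial_t\log\sigma-\frac i2(\partial_s\sigma)\sgn\xi$. It remains to subtract the two symbols at $t=0$.
\end{proof}

\section{An auxiliary Sturm--Liouville operator $L$}\label{s3}

In this section $\dT$ is a circle of any length, $\kappa$ and $q$ are arbitrary real functions in $C^\infty(\dT)$, and $Z$, $Z_1,Z_2,Z_3$ and $N$ are defined as in \eqref{zs}--\eqref{N}. We consider
\begin{equation*}
 L=D\kappa D+\tfrac12(qD+Dq)\quad\text{on}\quad\sW=\bigl\{u\in L^2(\dT):Lu\in L^2(\dT)\bigr\},
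\end{equation*}
with the graph norm and the form $[u,v]=(Lu,v)-(u,Lv)$. The radical of this form is the closure of $C^\infty(\dT)$ in $\sW$. Let $\Pi_+$ be the projection onto the positive frequencies and let $\Pi_-=1-\Pi_+$. The full symbols of $\Pi_\pm$ are constant for $\xi>0$ and for $\xi<0$, so $\Pi_\pm$ commute with every pseudodifferential operator modulo smoothing operators. In particular they are bounded in $\sW$. We want to find the rank of $[\cdot,\cdot]$ on
\begin{equation*}
 \sK=\Pi_+\sW .
\end{equation*}

To $u\in L^2(\dT)$ we attach the distributions
\begin{equation*}
 p=\kappa u',\qquad w=p+iqu,\qquad g=p'+iqu',
\end{equation*}
adding the subscript $u$ when necessary. Then
\begin{equation}\label{Lu}
 Lu=-w'+\tfrac i2q'u=-g-\tfrac i2q'u .
\end{equation}
Each of the conditions $w\in H^1(\dT)$ and $g\in L^2(\dT)$ is therefore equivalent to $u\in\sW$. In this case $p\in L^2(\dT)$ and $(\kappa u)'=p+\kappa'u$, so that $\kappa u\in H^1(\dT)$. It follows that $\sW$ is invariant under multiplication by smooth functions. The derivative of an $H^1$-function vanishes almost everywhere on its zero set, and hence
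\begin{equation}\label{pzero}
 p=0\quad\text{almost everywhere on }Z .
\end{equation}
On $\dT\setminus Z$ the functions $u,v\in\sW$ are locally $H^2$, and there
\begin{equation}\label{lagrange}
 (Lu)\overline v-u\overline{Lv}=-W(u,v)',\qquad W(u,v):=w_u\overline v-u\overline{w_v}-iqu\overline v .
\end{equation}
The function $W(u,v)$ is defined and integrable on all of $\dT$. Where $q\neq0$ it can be written as
\begin{equation}\label{wronsk}
 W(u,v)=\frac iq\bigl(w_u\overline{w_v}-p_u\overline{p_v}\bigr).
\end{equation}

\begin{lemma}\label{orth}
Let $u,v\in\sW$. Then $[u,v]=0$ in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $\Pi_-u$ and $\Pi_+v$ are smooth;
\item[{\rm (ii)}] $u$ is of class $H^1$ in a neighbourhood of $\supp v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Smooth functions are in the radical, so $[u,v]=[\Pi_+u,\Pi_-v]$. This vanishes because the smoothing operators $\Pi_-L\Pi_+$ and $\Pi_+L\Pi_-$ are adjoint to each other.

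(ii) After multiplication by a cutoff we may assume $u\in H^1(\dT)$. Let $u_\varepsilon$ be mollifications of $u$. Friedrichs' lemma, applied to $u'\in L^2(\dT)$, gives $(\kappa u_\varepsilon')'\to(\kappa u')'$ in $L^2(\dT)$. Hence $u_\varepsilon\to u$ in $\sW$, and $u$ is in the radical.
\end{proof}

The next two lemmas provide one singular function for each unit counted in \eqref{N}.

\begin{lemma}\label{simple}
For $\alpha\in Z_1$ there is a function $m\in\sW$, smooth away from $\alpha$ and supported in an arbitrarily small neighbourhood of $\alpha$, such that $\Pi_-m$ is smooth and $[m,m]\neq0$. If $u\in\sK$ and $[u,m]=0$, then $u$ is of class $H^1$ near $\alpha$.
\end{lemma}

\begin{proof}
Take $\alpha=0$ and work on a small interval around $0$ on which $\kappa(s)=sk(s)$ with $k\neq0$. Write $q/k=\tau+sb'(s)$ with $\tau\in\dR$ and a smooth real function $b$ with $b(0)=0$. For $u\in\sW$ the distribution $\zeta=e^{ib}ku'$ satisfies
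\begin{equation*}
 s\zeta'+(1+i\tau)\zeta=G,\qquad G:=e^{ib}g\in L^2 .
\end{equation*}
One solution of this equation is $\int_0^1t^{i\tau}G(ts)\,dt$, which is in $L^2$ by Minkowski's inequality. The solutions with $G=0$ are the homogeneous distributions of degree $-1-i\tau$. They are spanned by $(s\pm i0)^{-1-i\tau}$, whose Fourier transforms are supported in $\pm\xi\geq0$; see \cite[Sections~3.2 and~7.1]{H1}.

Let $U_\pm$ be a primitive of $k^{-1}e^{-ib}(s\pm i0)^{-1-i\tau}$ and let $m_\pm=\chi U_\pm$, where $\chi$ is a cutoff equal to one near $0$. Up to a Lipschitz function, $k(0)U_\pm$ equals $i\tau^{-1}(s\pm i0)^{-i\tau}$ if $\tau\neq0$, and $\log(s\pm i0)$ if $\tau=0$. Thus $m_\pm\in\sW\setminus H^1(\dT)$ and $\Pi_\mp m_\pm$ is smooth. Moreover, for each $u\in\sW$ there are constants $c_\pm$ such that $u-c_+m_+-c_-m_-$ is of class $H^1$ near $\supp\chi$. If $u\in\sK$, then $\Pi_-(\chi u)$ is smooth, and this forces $c_-=0$. With $m=m_+$, Lemma~\ref{orth}~(ii) then gives $[u,m]=c_+[m,m]$.

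It remains to check that $[m,m]\neq0$. By \eqref{lagrange} we have $[m,m]=W(0+)-W(0-)$, where $W=W(m,m)$. Near $0$ we have $p_m=e^{-ib}(s+i0)^{-i\tau}$. If $\tau\neq0$, then $|p_m|^2$ equals $1$ for $s>0$ and $e^{2\pi\tau}$ for $s<0$. Since $w_m$ is continuous, \eqref{wronsk} yields
\begin{equation*}
 [m,m]=\frac{i}{q(0)}\bigl(e^{2\pi\tau}-1\bigr).
\end{equation*}
If $\tau=0$, then $q=O(s)$ and $p_m=1+O(s)$. Hence $W=-2i\IM m+o(1)$ and $[m,m]=2\pi i/k(0)$.
\end{proof}

By a \emph{side} of a point $\alpha\in Z_2$ we mean a short open arc $I$ with endpoint $\alpha$ such that $\kappa q\neq0$ on $\overline I\setminus\{\alpha\}$. Arcs with the same germ at $\alpha$ are identified. The side is called \emph{active} if $\kappa q<0$ on $I$, and \emph{passive} otherwise. Thus $\nu(\alpha)$ is the number of active sides of $\alpha$.

\begin{lemma}\label{side}
For a side $I$ of $\alpha\in Z_2$ there is a function $m\in\sW$, smooth away from $\alpha$ and supported in $\overline I$, such that $[m,m]\neq0$ and
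\begin{equation}\label{limit}
 \bigl|[u,m]\bigr|=\lim_{I\ni s\to\alpha}|p_u(s)|,\qquad u\in\sW .
\end{equation}
If $I$ is active, then $\Pi_-m$ is smooth. If $I$ is passive, then $\Pi_+m$ is smooth.
\end{lemma}

\begin{proof}
Let $\Phi$ be a real primitive of $q/\kappa$ on $I$. Choose $\chi\in C^\infty(\overline I)$ equal to one near $\alpha$ and to zero near the other endpoint. Put $m=\chi e^{-i\Phi}$ on $I$ and $m=0$ elsewhere. The function $\kappa m$ is Lipschitz on $\dT$, so $p_m=(\kappa m)'-\kappa'm$ has no singular part at $\alpha$. Thus $w_m=\kappa\chi'e^{-i\Phi}\in C_0^\infty(I)$ and $m\in\sW$. On $I$, near $\alpha$, we have $w_m=0$ and $p_m=-iqe^{-i\Phi}$. By \eqref{lagrange} and \eqref{wronsk},
\begin{equation*}
 [u,m]=\pm\lim_{I\ni s\to\alpha}e^{i\Phi(s)}p_u(s).
\end{equation*}
This gives \eqref{limit} and $|[m,m]|=|q(\alpha)|\neq0$.

Now let $|\xi|\geq1$, with $\xi<0$ if $I$ is active and $\xi>0$ if $I$ is passive. We must show that $\int_I\chi e^{-i(\Phi+\xi s)}\,ds$ decreases rapidly in $\xi$. With $h=|\kappa/q|$ we have
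\begin{equation*}
 \Phi'+\xi=\frac{\sgn\xi}{X},\qquad X=\frac{h}{1+|\xi|h}=|\xi|^{-1}F(|\xi|h),\qquad F(y)=\frac y{1+y}.
\end{equation*}
The function $h$ is smooth on $\overline I$, and its extension by zero across $\alpha$ is nonnegative and of class $C^{1,1}$. Hence $|h'|^2\leq Ch$ on $\supp\chi$. It follows that
\begin{equation*}
 \frac{|\xi h^{(l)}|}{1+|\xi|h}\leq C_l|\xi|^{l/2},\qquad l\geq1 .
\end{equation*}
Since $|F^{(k)}(y)|\leq C_k(1+y)^{-k}$ for $y\geq0$, the chain rule gives $|X^{(l)}|\leq C_l|\xi|^{-1+l/2}$ for all $l\geq0$. We integrate by parts $j$ times. There are no boundary terms because $X(\alpha)=0$, and we obtain
\begin{equation*}
 \Bigl|\int_I\chi e^{-i(\Phi+\xi s)}\,ds\Bigr|\leq\int_I\bigl|(\partial_s\circ X)^j\chi\bigr|\,ds\leq C_j|\xi|^{-j/2}.
\end{equation*}
Indeed, every term of the last integrand contains $j$ factors $X$, which together carry at most $j$ derivatives.
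\end{proof}

We now show that there are no further contributions to the form.

\begin{proposition}\label{rank}
The rank of $[\cdot,\cdot]$ on $\sK$ is $N$. If $N<\infty$, then every $u$ in its radical is of class $H^1$ near $Z_1$, and $p_u$ tends to zero at each point of $Z_2$ along each of its sides.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $m_j$ be the $N$ functions attached to the points of $Z_1$ and to the active sides. Shrinking a cutoff changes $m_j$ by a smooth function, and in this way any two of the supports can be made to share at most one point. So $[m_j,m_k]=0$ for $j\neq k$, while $[m_j,m_j]\neq0$. The same holds for the functions $\Pi_+m_j\in\sK$, which differ from $m_j$ by smooth functions. Hence the rank is at least $N$.

From now on let $N<\infty$ and put
\begin{equation*}
 \sK_0=\bigl\{u\in\sK:[u,m_j]=0\text{ for all }j\bigr\}.
\end{equation*}
Then $\sK$ is the direct and $[\cdot,\cdot]$-orthogonal sum of $\sK_0$ and the span of the $\Pi_+m_j$. Let $u\in\sK_0$. By Lemmas~\ref{simple} and~\ref{side}, $u$ is of class $H^1$ near $Z_1$ and $p\to0$ along the active sides. By Lemma~\ref{side} and Lemma~\ref{orth}~(i), $p\to0$ along the passive sides as well. It suffices to prove $[u,u]=0$, since by polarization $\sK_0$ is then the radical. We have $[u,u]=\mu(1)$ for the distribution
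\begin{equation*}
 \mu=2i\IM\bigl((Lu)\overline u\bigr)+W',\qquad W=W(u,u).
\end{equation*}

\vskip 0.15cm\noindent
{\it Step 2.} We show that $\supp\mu\subset Z_3$. By \eqref{lagrange}, $\mu=0$ on $\dT\setminus Z$. Near a point of $Z_1$ the function $W$ is absolutely continuous. So $\mu$ is an integrable function there and must vanish.

Let $\alpha\in Z_2$. As $Z_1$ is finite, there is an open arc $U\ni\alpha$ with $q\neq0$ on $\overline U$ and $Z\cap U\subset Z_2$. On $U\setminus Z$ we have
\begin{equation}\label{pode}
 p'+i\frac q\kappa\,p=g ,
\end{equation}
and hence $(|p|^2)'=2\RE(g\overline p)$. The integral of $2\RE(g\overline p)$ therefore vanishes over each component of $U\setminus Z$ with both endpoints in $U$. Together with \eqref{pzero} this gives
\begin{equation*}
 |p(s)|^2=\int_\alpha^s2\RE(g\overline p)\quad\text{for almost every }s\in U .
\end{equation*}
Thus $|p|^2$ is absolutely continuous on $U$, with derivative zero almost everywhere on $Z$. By \eqref{wronsk}, $W$ is absolutely continuous on $U$, and $\mu$ is an integrable function there. Almost everywhere on $Z\cap U$ we have $u=-iw/q$, and \eqref{Lu} gives
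\begin{equation*}
 2i\IM\bigl((Lu)\overline u\bigr)=-i\bigl(|w|^2/q\bigr)'=-W' .
\end{equation*}
So $\mu=0$ on $U$.

\vskip 0.15cm\noindent
{\it Step 3.} It remains to treat the compact set $Z_3$, which we may assume to be nonempty. Let $\alpha\in Z_3$, say $\alpha=0$. We have $(\kappa u)'=w+(\kappa'-iq)u$ and $\kappa'-iq=O(s)$, so that
\begin{equation*}
 (\kappa u)(s)=(\kappa u)(0)+w(0)s+o(s).
\end{equation*}
On the other hand $\kappa=O(s^2)$, so $s^{-2}\kappa u$ is square integrable near $0$. This forces $(\kappa u)(0)=w(0)=0$. Thus $w$ and $q$ both vanish on $Z_3$, and by \eqref{Lu} we have $Lu=0$ almost everywhere on $Z_3$.

Put $\delta=\dist(\cdot,Z_3)$. On $\dT\setminus Z_3$ the function $q/\delta$ is bounded, and $w/\delta$ is square integrable by Hardy's inequality on each component. Hence $W/\delta$ is integrable on $\dT\setminus Z_3$. Choose smooth functions $0\leq\psi_\varepsilon\leq1$ which equal one near $Z_3$, are supported in $\{\delta\leq\varepsilon\}$, and satisfy $|\psi_\varepsilon'|\leq C/\varepsilon$. By Step~2,
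\begin{equation*}
 |\mu(1)|=|\mu(\psi_\varepsilon)|\leq\int_{0<\delta\leq\varepsilon}\Bigl(2|Lu||u|+C\frac{|W|}{\delta}\Bigr)\,ds .
\end{equation*}
The right hand side tends to zero with $\varepsilon$, and so $[u,u]=0$.
\end{proof}

\begin{proposition}\label{regular}
Let $N<\infty$.
\begin{itemize}
\item[{\rm (i)}] The embedding of $\sK$ in $L^2(\dT)$ is compact if and only if $Z_3=\emptyset$.
\item[{\rm (ii)}] If $N=0$ and $Z_3=\emptyset$, then $\sK\subset H^1(\dT)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose that $0\in Z_3$. Let $\eta\in C_0^\infty(\dR)$ be real and normalized in $L^2(\dR)$, and put $u_j(s)=j^{1/2}\eta(js)$ for large $j$. Since $\kappa=O(s^2)$ and $\kappa',q=O(s)$, this sequence is bounded in $\sW$. The sequence $\Pi_+u_j$ is bounded in $\sK$ and tends weakly to zero in $L^2(\dT)$, while $\|\Pi_+u_j\|^2\to\frac12$. So the embedding is not compact.

Now let $Z_3=\emptyset$. The radical $\sK_0$ is closed and has finite codimension in $\sK$, so it is enough to let $u$ range over the unit ball of $\sK_0$. Then $w$ and $\kappa u$ are bounded in $H^1(\dT)$, and $g$ is bounded in $L^2(\dT)$. Hence the functions $u$ and $p$ form precompact sets in $L^2$ on every compact subset of $\dT\setminus Z$. Near $Z_1$ the functions $u$ are bounded in $H^1$ by Proposition~\ref{rank} and the closed graph theorem. Near a point of $Z_2$, Proposition~\ref{rank}, \eqref{pzero} and \eqref{pode} give
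\begin{equation*}
 |p|\leq\|g\|\dist(\cdot,Z)^{1/2}.
\end{equation*}
So the functions $p$, and with them $u=(w-p)/(iq)$, are precompact in $L^2$ there too. A finite covering of $\dT$ completes the argument.

(ii) Here $Z=Z_2$, and $\kappa q\geq0$ in a neighbourhood of $Z$. Indeed, if $\kappa q<0$ at a point sufficiently close to $Z$, then the arc from that point to the nearest point of $Z$ would be an active side. Let $\psi\geq0$ be smooth, equal to one on $Z$ and supported in this neighbourhood. Put
\begin{equation*}
 \omega=\kappa+\psi q,\qquad h=\omega\kappa\geq\kappa^2 .
\end{equation*}
As $\omega q=q^2>0$ on $Z$, there are $K,c>0$ with $Kh+\omega q\geq c$ on $\dT$.

Let $u\in\sK$ be smooth and let $y=Du$. Since $Lu=\kappa Dy+(q-i\kappa')y-\frac i2q'u$, we have
\begin{equation*}
 \RE(Lu,\omega y)\geq\RE\bigl(h(D-K)y,y\bigr)+c\|y\|^2-C\|u\|\|y\| .
\end{equation*}
The Fourier multiplier $Y=\max(D-K,0)^{1/2}$ is a pseudodifferential operator of order $\frac12$, and $Y^2$ agrees with $D-K$ on all but finitely many positive frequencies. Moreover, $hY^2+Y^2h-2YhY$ is a double commutator and has order $-1$. Therefore
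\begin{equation*}
 \RE\bigl(h(D-K)y,y\bigr)\geq(hYy,Yy)-C\|u\|\|y\|\geq-C\|u\|\|y\| .
\end{equation*}
We conclude that $\|Du\|\leq C(\|Lu\|+\|u\|)$.

By Proposition~\ref{rank} and Lemma~\ref{orth}~(i), $\sK$ is contained in the radical of $[\cdot,\cdot]$ on $\sW$, which is the closure of $C^\infty(\dT)$. Applying $\Pi_+$, we see that the smooth elements of $\sK$ are dense in $\sK$. The estimate now gives $\sK\subset H^1(\dT)$.
\end{proof}

\section{The deficiency indices of $T$ and its selfadjoint extensions}\label{s4}

We return to the operator $T$ in \eqref{opT} and combine the two preceding sections. The following theorem is our main result.

\begin{theorem}\label{main}
Let $d=2$ and let $N$ be given by \eqref{kq}--\eqref{N}. Then $T$ has deficiency indices $(N,N)$. In particular, $T$ is essentially selfadjoint if and only if $\kappa$ has no simple zero and $\kappa q\geq0$ in a neighbourhood of every zero of $\kappa$ at which $q\neq0$.
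\end{theorem}

\begin{proof}
The parts of $M$ which connect different components of $\Sigma$ form a symmetric smoothing operator. They affect neither $\sD$ nor $[\cdot,\cdot]_M$, so the ranks belonging to the components add up. We may therefore consider one component, which we identify with a circle $\dT$ by arclength.

Let $E=(1+D^2)^{1/4}$ and $\Theta=EME$. The map $u\mapsto\varphi=Eu$ is an isomorphism of
\begin{equation*}
 \sD_\Theta=\bigl\{u\in L^2(\dT):\Theta u\in L^2(\dT)\bigr\}
\end{equation*}
onto $\sD$, and it turns $[\cdot,\cdot]_M$ into the form $(\Theta u,v)-(u,\Theta v)$. By Lemma~\ref{symbol} and the composition formula, the symbol of $\Theta$ for $\xi>0$ is
\begin{equation*}
 \kappa\xi^2+(q-i\kappa')\xi
\end{equation*}
modulo symbols of order zero. The same is true for $L$, so $(\Theta-L)\Pi_+$ is bounded in $L^2(\dT)$. The projections $\Pi_\pm$ act boundedly in $\sD_\Theta$, and $\Theta$ commutes with conjugation. This gives the topological direct sum
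\begin{equation}\label{split}
 \sD_\Theta=\sK\,\dot+\,\{\overline u:u\in\sK\}\,\dot+\,\dC .
\end{equation}

The constants are in the radical. The first two summands are orthogonal for the form, by the argument in Lemma~\ref{orth}~(i). On $\sK$ the form equals $[\cdot,\cdot]$, because $\Pi_+(\Theta-L)\Pi_+$ is bounded and symmetric. On the second summand it is the complex conjugate form. By Proposition~\ref{rank} the total rank is $2N$, and Lemma~\ref{reduce}~(i) gives the deficiency indices.

Finally, let $Z_1=\emptyset$. If $\kappa q\geq0$ near each point of $Z_2$, there is no active side and $N=0$. Suppose instead that points with $\kappa q<0$ accumulate at some $\alpha\in Z_2$. All zeros of $\kappa$ near $\alpha$ lie in $Z_2$, so the arc from such a point, close to $\alpha$, to the nearest zero is an active side. Then $N>0$.
\end{proof}

For finite $N$ the selfadjoint extensions of $T$ are thus parametrized by the unitary $N\times N$ matrices. The next proposition says when their spectra are discrete and when the finite energy condition selects one of them.

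\begin{proposition}\label{spec}
Let $d=2$.
\begin{itemize}
\item[{\rm (i)}] Let $N<\infty$. If $Z_3=\emptyset$, then every selfadjoint extension of $T$ has a compact resolvent. If $Z_3\neq\emptyset$, then every selfadjoint extension of $T$ has nonempty essential spectrum.
\item[{\rm (ii)}] The operator $A$ in \eqref{opA} satisfies $\overline A=\overline T$. It is selfadjoint if and only if $N=0$ and $Z_3=\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The domain of a selfadjoint extension is closed and has finite codimension in $\dom T^*$. Its resolvent is therefore compact if and only if $\dom T^*$ is compactly embedded in $L^2(\Omega)$. By Lemma~\ref{reduce}~(ii), \eqref{split} and Proposition~\ref{regular}~(i), this is equivalent to $Z_3=\emptyset$. For a selfadjoint operator, a compact resolvent is the same as an empty essential spectrum.

(ii) By Lemma~\ref{reduce}~(iii), $\dom A$ corresponds to $\sD_\Theta\cap H^1$. The decomposition \eqref{split} preserves $H^1$, so this space lies in the radical by Lemma~\ref{orth}~(ii). Hence $T\subset A\subset\overline T$.

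If $A$ is selfadjoint, it follows that $N=0$. Moreover $\dom A\subset H^1_0(\Omega)$, so the resolvent is compact, and $Z_3=\emptyset$ by (i). Conversely, let $N=0$ and $Z_3=\emptyset$. Then $\sD_\Theta\subset H^1$ by Proposition~\ref{regular}~(ii), and $A=T^*=\overline T$.
\end{proof}

For an illustration let $\Omega_-$ be the unit disc and $a_+=1$. If $a_-=1+\varepsilon x_1$ with $0<|\varepsilon|<1$, then $\kappa$ has two simple zeros and the deficiency indices are $(2,2)$. The essential selfadjointness at $\varepsilon=0$ is thus destroyed by arbitrarily small smooth perturbations. Next let
\begin{equation*}
 a_-(x)=2-x_1+\theta\,(1-|x|^2),\qquad\theta>-1 .
\end{equation*}
The values of $a_-$ on $\Sigma$ do not depend on $\theta$, and
\begin{equation*}
 \kappa(s)=\cos s-1,\qquad q(0)=-\tfrac12-\theta .
\end{equation*}
For $\theta>-\frac12$ the operator $A$ is selfadjoint with compact resolvent. For $\theta=-\frac12$ it is essentially selfadjoint but not closed, and its closure has essential spectrum. For $\theta<-\frac12$ its deficiency indices are $(2,2)$.

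\section{Transversal critical sets in higher dimensions}\label{s5}

In this section $d\geq3$, the coefficients $a_\pm$ are scalar, and $\kappa=(a_+-a_-)|_\Sigma$. The principal symbol of $M$ is then $\kappa|\xi|$. Near a transversal zero the critical set is a hypersurface of $\Sigma$, and the singular function of Lemma~\ref{simple} can be given an arbitrary amplitude along it.

\begin{theorem}\label{high}
Let $d\geq3$ and let $a_\pm$ be scalar. If $\kappa=0$ and $d\kappa\neq0$ at some point of $\Sigma$, then both deficiency indices of $T$ are infinite. If $\kappa$ has no zero, then $T$ is selfadjoint.
\end{theorem}

\begin{proof}
If $\kappa$ has no zero, then $M$ is elliptic and $\sD=H^{3/2}(\Sigma)$. Thus $T=T^*$ by \eqref{domT} and \eqref{domTs}.

Near a transversal zero choose coordinates $(r,y)$ on $\Sigma$ with $r=\kappa$, and let $J\,dr\,dy$ be the surface measure. Write
\begin{equation*}
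 M=\kappa B+C,\qquad B=(1-\Delta_\Sigma)^{1/2},
\end{equation*}
where $C$ is classical of order zero. At the covector $\rho\,dr$, $\rho>0$, over the point $(0,y)$, the principal symbols of $B$ and $C$ have the form $h(y)\rho$ and $c(y)$, with $h>0$. The symmetry of $M$ gives $C-C^*=B\kappa-\kappa B$, and hence $\IM c=-h/2$. So the function
\begin{equation*}
 z(y)=-1+i\,\frac{c(y)}{h(y)}\quad\text{satisfies}\quad\RE z=-\tfrac12 .
\end{equation*}

Consider symbols $b(y,\rho)$ of class $S^{-1/4}_{1,0}$ which vanish for $\rho\leq1$ and for $y$ outside a fixed small closed ball. With a real cutoff $\chi$ equal to one near $0$, set
\begin{equation*}
 I(b)(r,y)=\chi(r)\int_\dR e^{ir\rho}b(y,\rho)\,d\rho .
\end{equation*}
This distribution is conormal to $\{r=0\}$. We use two standard facts about such distributions; see \cite[Section~18.2]{H3}. An amplitude of order $k$ gives an element of $H^t(\Sigma)$ for all $t<-k-\frac12$. A pseudodifferential operator acts by multiplying the amplitude by its principal symbol on the conormal bundle, modulo a conormal distribution of one order lower. In particular, multiplication by $\kappa$ lowers the order by one. Since $rI(b)=I(i\partial_\rho b)$, we obtain $I(b)\in H^{-1/2}(\Sigma)$ and
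\begin{equation}\label{transport}
 MI(b)=I\bigl(ih(\rho\partial_\rho-z)b\bigr)+Qb ,
\end{equation}
where $Qb$ has an amplitude of order $-\frac54$ and so belongs to $H^{1/2}(\Sigma)$. By the closed graph theorem $I$ and $Q$ are continuous from our symbol space to $H^{-1/2}(\Sigma)$ and $H^{1/2}(\Sigma)$, respectively.

Let $\vartheta$ be a real smooth function with $\vartheta(\rho)=0$ for $\rho\leq1$ and $\vartheta(\rho)=1$ for $\rho\geq2$. For a smooth function $\beta(y)$ supported in the fixed ball and $R\geq1$ put
\begin{equation*}
 b_R(y,\rho)=\beta(y)\rho^{z(y)}\vartheta(\rho/R),\qquad\varphi_\beta=I(b_1).
\end{equation*}
Derivatives in $y$ produce only powers of $\log\rho$. Hence $b_R\in S^{-1/4}_{1,0}$, and $b_R\to0$ in this class as $R\to\infty$. The symbol
\begin{equation*}
 e_R=ih(\rho\partial_\rho-z)b_R=ih\beta\rho^{z}\,\frac\rho R\,\vartheta'(\rho/R)
\end{equation*}
is supported in $R\leq\rho\leq2R$. Thus $I(e_1)$ is smooth, and $\varphi_\beta\in\sD$ by \eqref{transport}. Since $\varphi_\beta-I(b_R)$ is smooth, the continuity of $I$ and $Q$ gives
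\begin{equation*}
 [\varphi_\beta,\varphi_\beta]_M=[I(b_R),\varphi_\beta]_M=\langle I(e_R),\varphi_\beta\rangle+o(1),\qquad R\to\infty .
\end{equation*}

We evaluate the last pairing by the Fourier transform in $r$. The factor $\chi^2J$ acts on $\overline{b_1}$ by convolution with a Schwartz function of integral $J(0,y)$, and the result is $J(0,y)\overline{b_1}+O(\rho^{-3/2})$. As $e_R=O(R^{-1/2})$ and $|\rho^z|^2=1/\rho$, we arrive at
\begin{equation*}
 [\varphi_\beta,\varphi_\beta]_M=\lim_{R\to\infty}2\pi\iint J(0,y)\,e_R\,\overline{b_1}\,d\rho\,dy=2\pi i\int h(y)J(0,y)|\beta(y)|^2\,dy .
\end{equation*}
So $-i[\cdot,\cdot]_M$ is positive definite on the infinite dimensional space formed by the $\varphi_\beta$. The assertion follows from Lemma~\ref{reduce}~(i).
\end{proof}

By Sard's theorem, $0$ is a regular value of $\kappa$ for an open and dense set of smooth scalar coefficients. For these coefficients, Theorems~\ref{main} and~\ref{high} give the same answer in every dimension $d\geq2$: the operator $T$ is essentially selfadjoint if and only if the contrast is nowhere critical.

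\begin{thebibliography}{99}

\bibitem{BK18} J.~Behrndt and D.~Krej\v{c}i\v{r}\'ik, \emph{An indefinite Laplacian on a rectangle}, J. Anal. Math. \textbf{134} (2018), 501--522.

\bibitem{BCC12} A.-S.~Bonnet-Ben Dhia, L.~Chesnel, and P.~Ciarlet Jr., \emph{T-coercivity for scalar interface problems between dielectrics and metamaterials}, ESAIM Math. Model. Numer. Anal. \textbf{46} (2012), 1363--1387.

\bibitem{BDR99} A.-S.~Bonnet-Ben Dhia, M.~Dauge, and K.~Ramdani, \emph{Analyse spectrale et singularit\'es d'un probl\`eme de transmission non coercif}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 717--720.

\bibitem{CPP19} C.~Cacciapuoti, K.~Pankrashkin, and A.~Posilicano, \emph{Self-adjoint indefinite Laplacians}, J. Anal. Math. \textbf{139} (2019), 155--177.

\bibitem{CL22} Y.~Colin de Verdi\`ere and C.~Le Bihan, \emph{On essential-selfadjointness of differential operators on closed manifolds}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{31} (2022), 1287--1302.

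\bibitem{CS85} M.~Costabel and E.~Stephan, \emph{A direct boundary integral equation method for transmission problems}, J. Math. Anal. Appl. \textbf{106} (1985), 367--413.

\bibitem{F24} T.~Faikl, \emph{Spectral analysis of metamaterials in curved manifolds}, arXiv:2412.10108.

\bibitem{G68} G.~Grubb, \emph{A characterization of the non-local boundary value problems associated with an elliptic operator}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 425--513.

\bibitem{H1} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, Berlin, 1983.

\bibitem{H3} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, Berlin, 1985.

\bibitem{LU89} J.~M.~Lee and G.~Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

\bibitem{LM72} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, Berlin, 1972.

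\bibitem{MR09} M.~Marletta and G.~Rozenblum, \emph{A Laplace operator with boundary conditions singular at one point}, J. Phys. A \textbf{42} (2009), 125204.

\bibitem{NP18} S.~A.~Nazarov and N.~Popoff, \emph{Self-adjoint and skew-symmetric extensions of the Laplacian with singular Robin boundary condition}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 927--932.

\bibitem{N16} H.-M.~Nguyen, \emph{Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients}, J. Math. Pures Appl. \textbf{106} (2016), 342--374.

\bibitem{O95} P.~Ola, \emph{Remarks on a transmission problem}, J. Math. Anal. Appl. \textbf{196} (1995), 639--658.

\bibitem{P19} K.~Pankrashkin, \emph{On self-adjoint realizations of sign-indefinite Laplacians}, Rev. Roumaine Math. Pures Appl. \textbf{64} (2019), 345--372.

\bibitem{T20} K.~Taira, \emph{Equivalence of classical and quantum completeness for real principal type operators on the circle}, preprint, 2020.

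\bibitem{V16} V.~Vinoles, \emph{Regularity results for transmission problems with sign-changing coefficients: a modal approach}, arXiv:1611.00304.

\end{thebibliography}

\end{document}
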